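# A Uniform Spin Gap in the One-Dimensional Fröhlich Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider electrons on an interval of length $L$, coupled to quantized optical phonons. Hiroshima, Kobayashi, Miyao and Tomioka showed that the lowest energy $E(S)$ at total spin $S$ increases strictly with $S$. Their theorem allows the spacing of these levels to vanish as $L\to\infty$, as it does for free electrons. In 1954 Fröhlich predicted that the phonons open a gap. We prove this for the quantum model without ultraviolet cutoff, at every density, when the phonon frequency is small. Namely, $E(S)-E(0)\ge\Delta S$ with $\Delta>0$ independent of $L$, and correlations of spin-carrying operators decay exponentially. The proof combines a local classical limit with a Peierls argument in imaginary time.

## 1 Introduction

For electrons on a line with spin-independent forces, the lowest energy at total spin $S$ increases with $S$. This is the theorem of Lieb and Mattis [18]. Hiroshima, Kobayashi, Miyao and Tomioka [15] extended it to the Fröhlich model, and they list the behavior of the ordering in the thermodynamic limit as an open problem.

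In that limit the phonons should do more than preserve the ordering. Fröhlich [12] and Peierls [25] argued that a one-dimensional metal distorts its lattice so as to open a gap at the Fermi level. In the continuum the distortion can slide, so there should be gapless neutral excitations, while every excitation that carries spin costs a fixed energy. This is now called a Luther–Emery phase [22].

The rigorous theory of this instability mostly concerns classical lattices. Belokolos [3] solved the static continuum problem in terms of one-gap potentials; see also [5, 10]. Static lattice models were treated by Kennedy and Lieb [16] and by Benfatto, Gentile and Mastropietro [4]. For quantized phonons, Freericks and Lieb [11] proved that the ground state is a singlet, and Macris and Piguet [23] obtained period-two order at half filling in dimensions two and three. The strong coupling theory of the polaron [9, 20] concerns a fixed number of electrons.

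The result closest to ours is due to Grover [14]. He proved a uniform spin gap for the attractive Hubbard model when the attraction dominates the hopping. There the pairs sit on single sites, and the energy cost of an unpaired spin is visible in the Hamiltonian.

We prove a uniform spin gap for Fröhlich's continuum model with quantized phonons. The density is arbitrary, so the gap may be arbitrarily small compared with the Fermi energy, and the pairs may overlap strongly. To our knowledge, no volume-independent gap was known for this model at any positive density.

There are two difficulties. First, quantum corrections to the energy are proportional to $L$, so no global comparison with the classical problem can detect the gap. We pass to the classical limit only locally, using the fact that no local operation can lower the energy of a ground state. This shows that the response to a slowly varying magnetic field is small.

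Second, quantum fluctuations create defects at positive density, and the expected sliding mode rules out perturbation theory for gapped systems. We use spin rotation symmetry to show that a small magnetic response forces a smoothed spin height to be nearly an integer. Nonzero total spin then requires a line of defects that persists for all imaginary time, and a Peierls estimate bounds its weight.

Section 2 states the results, and Section 3 proves local energy estimates. Section 4 derives the gap from an abstract bound on the magnetic response. Sections 5 and 6 prove this bound. Section 7 contains concluding remarks, and Appendix A treats the static variational problem.

## 2 Main Results

### 2.1 Previous Studies

In position space, the Hamiltonian of [15] is

$$H_{\rm F}=\sum_j\Big(-\tfrac12\partial_j^2+V(x_j)\Big)+\sum_{i<j}W(x_i-x_j)+(2\sqrt2\alpha)^{1/2}\sum_j\big(a(x_j)+a(x_j)^*\big)+N_{\rm ph}.$$

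It describes spin-$\frac12$ fermions on an interval with Dirichlet boundary conditions. We measure lengths in units of $(4\sqrt2\alpha)^{-1}$ and energies in units of $16\alpha^2$, and we add a chemical potential. This gives

$$H=\sum_j\big(-\partial_j^2-\mu+v(x_j)+\phi(x_j)\big)+\sum_{i<j}w(x_i-x_j)+\omega N_{\rm ph},\qquad \phi(x)=\sqrt\omega\,\big(a(x)+a(x)^*\big),$$

on an interval $D=(0,L)$. The phonon frequency is $\omega=(4\alpha)^{-2}$. We let $H$ act on the tensor product of the fermionic Fock space over $L^2(D;\mathbb C^2)$ and the bosonic Fock space over $L^2(D)$. Its quadratic form is described in Section 3.1.

Let $E(N,S)$ be the lowest energy of $H$ with $N$ electrons and total spin $S$, and put $E_0=\inf\operatorname{spec}H$. We denote the spin of the $j$th electron by $\sigma_j=\pm1$ and set

$$M(f)=\sum_j\sigma_jf(x_j),\qquad M=M(1)=N_+-N_-.$$

A **sector** is a subspace on which $N_+$ and $N_-$ are fixed. Ordering the positions of the electrons of each spin identifies it with $L^2(\mathcal W\times\mathcal Q)$. Here $\mathcal W$ is the set of ordered configurations, and $L^2(\mathcal Q)$ is the Schrödinger representation of the phonon field.

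**Theorem 2.1** ([15, Sections 2 and 6]). *Let $v,w$ be bounded and $w$ even.*

1. *$E(N,S)$ is strictly increasing in $S$.*
2. *In each sector, $e^{-tH}$ preserves positivity, and $H$ has a unique ground state, which is strictly positive.*

We shall use only the second assertion.

### 2.2 The Peierls–Fröhlich Gap

Put $\|w\|_*=\sum_{n\in\mathbb Z}\sup_{[n,n+1]}|w|$. We make two assumptions throughout.

**(H.1)** The potential $v$ is real, $w$ is even and nonnegative, and
$$\varepsilon:=\omega+\|v\|_\infty+\|w\|_*+L^{-1}\le1.$$

**(H.2)** $\mu=\mu(r)$ for some $r>0$. Here $\mu(r)$ is the chemical potential of the static problem at density $r$, given explicitly in Appendix A.

**Theorem 2.2.** *For every $r>0$ there are $\Delta>0$ and $\varepsilon_0>0$ such that, whenever $\varepsilon\le\varepsilon_0$,*

$$E(N,S)\ge E_0+\Delta S\qquad\text{for all }N\text{ and }S.\tag{2.1}$$

*Moreover, the particle number $N$ of any ground state of $H$ satisfies $N/L\to r$ as $\varepsilon\to0$.*

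**Theorem 2.3.** *Under the same assumptions there are $C,c>0$, depending only on $r$, with the following property. Let $\Psi$ be a normalized ground state with definite particle number. Let $O$ and $O'$ be bounded operators generated by the electron creation and annihilation operators in $(0,x)$ and $(x+d,L)$, respectively. If $[M,O]=nO$ for an integer $n\neq0$, then*

$$|\langle\Psi,OO'\Psi\rangle|\le Ce^{-cd}\,\|O\|\,\|O'\|.\tag{2.2}$$

For fixed bounded $V$ and fixed bounded, compactly supported $W$, we have $\|v\|_\infty=O(\alpha^{-2})$ and $\|w\|_*=O(\alpha^{-1})$. In the units of [15], Theorem 2.2 therefore gives the following.

**Corollary 2.4.** *Fix $r>0$, a bounded $V$, and a bounded even $W\ge0$ of compact support. There are $c,\alpha_0>0$ such that the following holds for all $\alpha\ge\alpha_0$ and all intervals of length at least $1$. Let $N$ minimize the ground state energy of $H_{\rm F}-16\alpha^2\mu(r)N$. Then $N$ is even, and the $N$-electron levels of $H_{\rm F}$ satisfy*

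$$E(S)-E(0)\ge c\,\alpha^2S.$$

*The number of electrons per unit length is $(4\sqrt2\,r+o(1))\alpha$ as $\alpha\to\infty$.*

**Remark 2.5.**

- The threshold for $\omega$ does not depend on $L$. Thus (2.1) holds in the thermodynamic limit at fixed positive phonon frequency.
- Adding or removing one electron costs at least $\Delta/2$. A weak uniform Zeeman field produces no magnetization.
- Theorem 2.3 applies to the one-particle density matrix and to spin-flip correlations. It excludes a Fermi surface singularity.
- Large $r$ means weak dimensionless coupling. The gap of the static problem is then asymptotic to $16E_{\rm F}e^{-\pi^2r/2}$, where $E_{\rm F}=(\pi r/2)^2$.

Unless stated otherwise, constants $C$ and $c$ depend only on $r$.

## 3 Local Energy Estimates

### 3.1 Preliminaries

For an interval $J\subset D$, let $N_J$ be the number of electrons in $J$. Let $T_J$ be their kinetic energy, with form $\sum_j\|1_J(x_j)\partial_j\Psi\|^2$. Let $F_J=\omega\,d\Gamma(1_J)$ be the field energy in $J$. For real $f\in L^2(J)$, the operator $\phi(f)=\sqrt\omega(a(f)+a(f)^*)$ satisfies

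$$\|\phi(f)\Psi\|^2\le\|f\|^2\langle\Psi,(4F_J+2)\Psi\rangle.\tag{3.1}$$

We treat the ultraviolet singularity in the manner of Lieb and Yamazaki [21]. Cut $J$ into pieces of length $d$. For $x$ in the piece $[y,y+d]$, write

$$\phi(x)=\phi_d(x)+Y'(x),\qquad \phi_d(x)=d^{-1}\phi(1_{[y,y+d]}),\qquad Y(x)=\phi\big(1_{[y,x]}-\tfrac{x-y}d1_{[y,y+d]}\big).\tag{3.2}$$

The test functions in $\phi_d$ and $Y$ have norms $d^{-1/2}$ and at most $\frac12d^{1/2}$. Since $Y$ vanishes at the ends of each piece, the form of $Y'$ is defined by integration by parts without boundary terms. We write $I_J(\vartheta)=\sum_j(1_J\vartheta\phi)(x_j)$.

**Lemma 3.1.** *Let $|J|\le1$ and $|\vartheta|,|\vartheta'|\le1$ on $J$. In every state,*

$$\langle N_J^3\rangle\le C\big(1+|J|^2\langle T_J\rangle\big),\qquad |\langle I_J(\vartheta)\rangle|\le C|J|^{1/2}\langle T_J+F_J\rangle+C|J|^{-3/2}.$$

*Proof.* All these forms decompose according to the value of $N_J$, provided we impose no boundary condition on $J$. We may therefore assume $N_J=n\ge1$. The Pauli principle for the Neumann Laplacian gives $\langle T_J\rangle\ge c(n-2)_+^3|J|^{-2}$, which is the first bound.

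Apply (3.1) and (3.2) to each of the $n$ electrons. This gives

$$|\langle I_J(\vartheta)\rangle|\le\big(2nd^{-1/2}+(dn\langle T_J\rangle)^{1/2}\big)\langle4F_J+2\rangle^{1/2}.$$

Choose $d=|J|/n$. By the first bound, the first factor is at most $C(|J|^{1/2}\langle T_J\rangle^{1/2}+|J|^{-1/2})$. The second bound follows. ∎

Summing over short intervals shows that the interaction is infinitesimally form bounded and that $H\ge-CL$. It also shows that the energy tends to infinity with $N$, so $E_0$ is attained.

The difference between $\phi$ and the cutoff field of [15] is of the form $\partial_x\phi(g_x)$, where $\sup_x\|g_x\|\to0$ as the cutoff is removed. Hence the cutoff Hamiltonians converge to our $H$ in the norm resolvent sense for each $N$, and the two definitions agree.

### 3.2 Operations on States

Let $A$ be a contraction on the one-electron space, and let $B$ have finite rank with $0\le B\le1-AA^*$. The pair $(A,B)$ defines an operation on states as follows.

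Adjoin a second copy of the electron Fock space. Put it in the gauge-invariant quasi-free state whose density matrix $B_0$ has finite rank and satisfies $(1-AA^*)^{1/2}B_0(1-AA^*)^{1/2}=B$. Apply the second quantization of the unitary operator

$$\begin{pmatrix}A&(1-AA^*)^{1/2}\\-(1-A^*A)^{1/2}&A^*\end{pmatrix},$$

and trace out the second copy. For a one-electron operator $X$, which may depend on the phonon field, the effect is

$$\langle d\Gamma(X)\rangle\longmapsto\langle d\Gamma(A^*XA)\rangle+\langle\operatorname{Tr}XB\rangle.\tag{3.3}$$

In particular, the one-particle density matrix changes from $\gamma$ to $A\gamma A^*+B$.

For $B=0$ this is geometric localization [17], and the two-particle density matrix is conjugated by $A\otimes A$. With $B=0$ the same construction applies to phonons. It replaces $a(f)$ by $a(A^*f)$ in normally ordered expectations.

### 3.3 States of Low Energy

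Let $H'=H+\sum_ju_{\sigma_j}(x_j)$, where $u_\pm$ are real and $|u_\pm|\le1$. The **excess** of a state is $\langle H'\rangle-\inf\operatorname{spec}H'$. No operation can lower the energy by more than the excess.

**Lemma 3.2.** *In every state of excess $\eta$, and for every interval $J$ of length at most $1$,*

$$\langle T_J+F_J+N_J^3\rangle\le C_0(1+\eta).$$

*The constant $C_0$ depends only on $r$.*

*Proof.* Fix $x_0\in D$ and put $\vartheta(x)=\frac12\exp(-\sqrt{1+(x-x_0)^2})$. Partition $D$ into intervals $J$ of equal length in $[\delta/2,\delta]$, and set $\vartheta_J=\max_J\vartheta$.

First localize the electrons with $A=(1-\vartheta)^{1/2}$. Since $|\vartheta'|\le\vartheta$,

$$|(A\psi)'|^2-|\psi'|^2\le-\tfrac12\vartheta|\psi'|^2+C\vartheta|\psi|^2.$$

The pair energy does not increase, because $w\ge0$. Therefore

$$c\sum_J\vartheta_J\langle T_J\rangle\le\eta+\sum_J\vartheta_J\big(C\langle N_J\rangle+|\langle I_J(\vartheta/\vartheta_J)\rangle|\big).$$

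Next, starting again from the original state, localize the phonons with $A=\sum_J(1-\vartheta_J)1_J$. This multiplies $\langle F_J\rangle$ by $(1-\vartheta_J)^2$ and $\langle I_J(1)\rangle$ by $1-\vartheta_J$. Hence

$$\sum_J\vartheta_J\langle F_J\rangle\le\eta+\sum_J\vartheta_J|\langle I_J(1)\rangle|.$$

Let $\Sigma=\sum_J\vartheta_J\langle T_J+F_J\rangle$. Adding the two inequalities and using Lemma 3.1, we obtain $\Sigma\le C\eta+C\delta^{1/2}\Sigma+C_\delta$. We fix $\delta$ so small that $C\delta^{1/2}\le\frac12$. Since $x_0$ is arbitrary, the bound on $T_J+F_J$ follows. Lemma 3.1 then bounds $N_J^3$. ∎

## 4 Proof of Theorems 2.2 and 2.3

### 4.1 Outline of the Proof

Let $C_1\ge1$ and $0<s<1$, and put $\ell=s^{-4}$. Consider the following conditions, in which $\Lambda$ is any union of $m$ unit intervals.

**(A.1)** $N_\Lambda\le H-E_0+C_1m$.

**(A.2)** $M(b)\le H-E_0+C_1s^2m/\ell$ for every real $b$ supported in $\Lambda$ with $|b|\le s$ and $|b'|\le s/\ell$.

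Condition (A.2) says that a field of strength $s$ gains only $O(s^2)$ per length $\ell$. A single free spin would gain $s$.

**Theorem 4.1.** *For every $C_1$ there are $s_1,c_1>0$ with the following property. If (A.1) and (A.2) hold for some $s\le s_1$, then (2.1) holds with $\Delta=c_1s$, and (2.2) holds with $C=e^6$ and $c=3/\ell$.*

**Theorem 4.2.** *There are $C_1$ and $s_0>0$, depending only on $r$, such that for each $s\le s_0$ conditions (A.1) and (A.2) hold for all sufficiently small $\varepsilon$.*

**Proof of Theorems 2.2 and 2.3, given Theorems 4.1 and 4.2.** Fix $s=\min(s_0,s_1)$ and then choose $\varepsilon_0$. This gives (2.1) and (2.2). The assertion about $N/L$ is proved in Section 6.3, together with Theorem 4.2. ∎

The rest of this section proves Theorem 4.1. Constants here depend only on $C_1$. Contour estimates through exponential moments go back to Glimm, Jaffe and Spencer [13]. Defect lines winding in imaginary time were used to prove gaps in [1, 14].

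### 4.2 The Spin Height

Fix a smooth function $\Theta$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For any function $f$ write $f_k(x)=f(x/\ell-k)$, $k\in\mathbb Z$. Define

$$h_k=M(\Theta_k),\qquad G_k=|h_{k+1}-h_k|+\sin^2(\pi h_k).$$

Then $h_k=0$ for $k\le-1$, and $h_k=M$ for $k\ge L/\ell$. The next lemma shows that it costs energy for $h_k$ to vary with $k$ or to leave the integers.

**Lemma 4.3.** *There is $C_2$ such that, for small $s$ and every finite $\mathcal A\subset\mathbb Z$,*

$$\sum_{k\in\mathcal A}G_k\le\frac{C_2}s(H-E_0)+C_2s|\mathcal A|.$$

*Proof.* **Step 1.** Let $f$ be a fixed smooth function supported in $[-3,3]$. We show that

$$\sum_{k\in\mathcal A}|M(f_k)|\le\frac{C}s(H-E_0)+Cs|\mathcal A|.\tag{4.1}$$

The supports of the $f_k$ are covered by a union $\Lambda$ of at most $7\ell|\mathcal A|$ unit intervals.

Choose functions $\chi_\pm$ with $\chi_+^2+\chi_-^2=1$ and $|\chi_\pm'|\le C/s$, such that $\chi_\pm(t)=0$ when $\pm t\le-s$. Apply the IMS formula to the partition of unity $\prod_k\chi_{\varsigma_k}(M(f_k))$, indexed by signs $\varsigma\in\{\pm1\}^{\mathcal A}$. By (A.1), the localization error is at most

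$$Cs^{-2}\ell^{-2}N_\Lambda\le Cs^6(H-E_0)+Cs^2|\mathcal A|.$$

On the piece with signs $\varsigma$, apply (A.2) to $b=cs\sum_k\varsigma_kf_k$, where $c$ depends only on $f$. On that piece $\varsigma_kM(f_k)\ge|M(f_k)|-2s$. Summing over the pieces gives

$$(1+Cs^6)(H-E_0)\ge cs\sum_{k\in\mathcal A}|M(f_k)|-Cs^2|\mathcal A|,$$

which is (4.1). The choice $f=\Theta(\cdot-1)-\Theta$ bounds the first term of $G_k$.

**Step 2.** Let $M^{(1)}(f)$ be defined like $M(f)$, with the Pauli matrix $\sigma^{(1)}$ in place of $\sigma^{(3)}$. Since $H$ commutes with spin rotations, (4.1) also holds for $M^{(1)}$.

Choose a smooth $f$ supported in $[-3,1]$ that equals $\Theta$ on $[-2,\infty)$. Choose a smooth $g$ supported in $[-1,2]$ that equals $\pi/2$ on $[0,1]$. Put $U=e^{i\pi f\sigma^{(3)}}$ and $R=e^{ig\sigma^{(1)}}$. Then, at every point of $\mathbb R$,

$$e^{2\pi i\Theta\sigma^{(3)}}=URU^{-1}R^{-1}.$$

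Indeed, on $[0,1]$ we have $R=i\sigma^{(1)}$, so the right side is $U^2$. At any other point $U=\pm1$ or $R=1$, and both sides equal $1$.

After rescaling and second quantization, the left side becomes $e^{2\pi ih_k}$, a local version of the twist operator of [19]. It is thus a product of four unitaries, and

$$\|(e^{2\pi ih_k}-1)\Psi\|\le2\|(e^{i\pi M(f_k)}-1)\Psi\|+2\|(e^{iM^{(1)}(g_k)}-1)\Psi\|.$$

Since $|e^{it}-1|^2\le2|t|$, we obtain

$$\sin^2(\pi h_k)\le4\pi|M(f_k)|+4|M^{(1)}(g_k)|.$$

Step 1 completes the proof. ∎

### 4.3 Exponential Moments

Set $\tau=320C_2/s$ and $\mathcal T=e^{-\tau(H-E_0)}$. We work in a fixed sector, where each $h_k$ is a bounded Lipschitz function on $\mathcal W$.

**Lemma 4.4.** *Let $G=\sum_{k\in\mathcal A}G_k$ and $Z=\sum_{k\in\mathcal A}\varsigma_kh_k$, with arbitrary signs $\varsigma_k$. For small $s$,*

$$\|e^{160G}\mathcal T\|\le e^{|\mathcal A|},\qquad\|e^{-160Z}\mathcal Te^{160Z}\|\le e^{|\mathcal A|}.$$

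*Proof.* We use exponential weights as in [8]. Each electron coordinate enters the gradient of boundedly many $h_k$. Hence, by (A.1) and for small $s$,

$$160^2\big(|\nabla G|^2+|\nabla Z|^2\big)\le C\ell^{-2}N_\Lambda\le\tfrac12(H-E_0)+Cs^4|\mathcal A|.$$

Put $\theta_t=160t/\tau$ and $\Phi_t=e^{\theta_tG}e^{-t(H-E_0)}\Phi$. For $0<t<\tau$,

$$\frac12\frac d{dt}\|\Phi_t\|^2=\Big\langle\Phi_t,\Big(\frac{160}\tau G+\theta_t^2|\nabla G|^2-(H-E_0)\Big)\Phi_t\Big\rangle\le Cs^2|\mathcal A|\,\|\Phi_t\|^2,$$

where we used Lemma 4.3. Since $Cs^2\tau\le1$ for small $s$, the first bound follows. The second is obtained in the same way with the constant weight $e^{-160Z}$. ∎

Let $\Psi>0$ be the normalized ground state of the sector, with energy $E$. Because $\mathcal T$ preserves positivity, the formula

$$\int\prod_{j=0}^ng_j(X_j)\,dP=\langle\Psi,g_0\mathcal Tg_1\cdots\mathcal Tg_n\Psi\rangle$$

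defines a positive measure $P$ on $\mathcal W^{n+1}$. Its total mass is $e^{-n\tau(E-E_0)}$.

For a site $(k,j)$ with $0\le j<n$, put

$$\kappa(k,j)=G_k(X_j)+|h_k(X_{j+1})-h_k(X_j)|.$$

Let $\Gamma$ be any set of $m$ sites. Separate the two terms of $\kappa$ by the Cauchy–Schwarz inequality, and remove the absolute values in the second by summing over $2^m$ choices of sign. Lemma 4.4, applied to each row, then gives

$$\int\exp\Big(80\sum_\Gamma\kappa\Big)dP\le(e^m)^{1/2}(2^me^m)^{1/2}\le4^m.\tag{4.2}$$

### 4.4 Completion of the Proof of Theorem 4.1

Let $\nu(k,j)=\lfloor h_k(X_j)+\frac12\rfloor$. Define

$$d_1(k,j)=\nu(k+1,j)-\nu(k,j),\qquad d_2(k,j)=\nu(k,j+1)-\nu(k,j).$$

A site is a **defect** if $d_1$ or $d_2$ is nonzero there. Defects occur in at most $L/\ell+2$ columns. At a defect, either $h_k$ is at distance at least $\frac14$ from $\mathbb Z$, or one of its two increments is at least $\frac14$ in modulus. Hence

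$$\kappa\ge\tfrac14\quad\text{and}\quad|d_1|,|d_2|\le\kappa+1\le5\kappa\qquad\text{at every defect}.\tag{4.3}$$

A **cluster** is a connected component of the set of defects, where diagonal neighbors count as adjacent. By definition,

$$d_1(k,j+1)-d_1(k,j)=d_2(k+1,j)-d_2(k,j).\tag{4.4}$$

The three sites in (4.4) are mutually adjacent. Therefore (4.4) remains true for $1_\Gamma d_1$ and $1_\Gamma d_2$ whenever $\Gamma$ is a union of clusters. Summing over $k$ shows that $\sum_k(1_\Gamma d_1)(k,j)$ does not depend on $j$.

**Proof of (2.1).** Let $\Gamma$ be the union of the clusters that meet row $0$, and let $m=|\Gamma|$. In row $0$ the sum just considered equals $M$, so it equals $M$ in all $n$ rows. By (4.3), $\sum_\Gamma\kappa$ is at least $m/4$ and at least $n|M|/5$. Thus

$$80\sum_\Gamma\kappa\ge10m+8n|M|.$$

There are at most $2^{L/\ell+2}\,256^m$ possible sets $\Gamma$ of size $m$. To see this, specify the sites in row $0$, and then explore $\Gamma$, recording which of the eight neighbors of each site belong to it. By (4.2) and Markov's inequality,

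$$e^{-n\tau(E-E_0)}\le2^{L/\ell+2}\,e^{-8n|M|}\sum_{m\ge0}(1024e^{-10})^m.$$

The series converges. Letting $n\to\infty$, we get $E-E_0\ge8|M|/\tau$. Every multiplet of spin $S$ has a member with $M=2S$, so (2.1) holds with $\Delta=16/\tau$.

**Proof of (2.2).** By (2.1) the ground state has $M=0$, so we may take it to be the positive ground state of a sector with $E=E_0$. Then $P$ extends to a stationary probability measure on $\mathcal W^{\mathbb Z}$. By (4.2) and (4.3), any $m$ given sites are all defects with probability at most $(4e^{-20})^m$. Hence all clusters are almost surely finite.

For a cluster $\mathcal C$, put $\nu_{\mathcal C}(k)=\sum_{k'<k}(1_{\mathcal C}d_1)(k',0)$. Then $\nu(k,0)=\sum_{\mathcal C}\nu_{\mathcal C}(k)$. Summing (4.4) also gives

$$\nu_{\mathcal C}(k)=\sum_{j<0}(1_{\mathcal C}d_2)(k,j).$$

If $\nu_{\mathcal C}(k)\ne0$, then $\mathcal C$ meets row $0$ and contains a site $(k,j)$ with $-|\mathcal C|<j<0$. For a given $k$, there are at most $m\,256^m$ such connected sets of size $m$.

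Let $\mathcal A$ be the set of $k$ with $[k\ell,(k+1)\ell]\subset[x,x+d]$, and put $Z=\sum_{k\in\mathcal A}\lfloor h_k+\frac12\rfloor$. Let $\Gamma$ be the union of the clusters with $\nu_{\mathcal C}(k)\neq0$ for some $k\in\mathcal A$. By (4.3),

$$8|Z(X_0)|\le40\sum_\Gamma\kappa\le80\sum_\Gamma\kappa-10|\Gamma|.$$

Summing (4.2) over the possible sets $\Gamma$ yields

$$\langle\Psi,e^{8|Z|}\Psi\rangle\le\exp\Big(|\mathcal A|\sum_{m\ge1}m\,(1024e^{-10})^m\Big)\le e^{|\mathcal A|}.$$

Let $n$ now be the integer in Theorem 2.3. For $k\in\mathcal A$ we have $h_kO=O(h_k+n)$, and $h_k$ commutes with $O'$. With $t=4\operatorname{sgn}n$ it follows that

$$|\langle\Psi,OO'\Psi\rangle|=e^{-4|n||\mathcal A|}\,|\langle e^{tZ}\Psi,OO'e^{-tZ}\Psi\rangle|\le e^{-3|\mathcal A|}\|O\|\,\|O'\|.$$

Since $|\mathcal A|\ge d/\ell-2$, this proves (2.2). ∎

## 5 The Local Classical Limit

### 5.1 Main Theorem of Section 5

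Ground states of infinite systems can be characterized by their stability under local changes [6]. We need the corresponding notion for a classical phonon field.

Let $\mathsf D$ be $\mathbb R$ or $(0,\infty)$. Consider pairs $\gamma=(\gamma_+,\gamma_-)$ of operators on $L^2(\mathsf D)$ with $0\le\gamma_\sigma\le1$. We require $\gamma_\sigma=\sum_i|\psi_{i\sigma}\rangle\langle\psi_{i\sigma}|$, where the $\psi_{i\sigma}$ are locally in $H^1$ and vanish on $\partial\mathsf D$. Put

$$\rho_\sigma=\sum_i|\psi_{i\sigma}|^2,\qquad\rho=\rho_++\rho_-,\qquad \mathsf t=\sum_{i,\sigma}|\psi_{i\sigma}'|^2.$$

A **local move** replaces $\gamma_\sigma$ by $\tilde\gamma_\sigma=A_\sigma\gamma_\sigma A_\sigma^*+B_\sigma$. Here $(A_\sigma,B_\sigma)$ is as in Section 3.2, and $A_\sigma-1$ and $B_\sigma$ are finite sums of operators $|u\rangle\langle\tilde u|$ with $u,\tilde u\in H^1_0(\mathsf D)$ of bounded support.

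Given a bounded real function $b$, set

$$K=-\partial^2-2\rho-\mu,\qquad K_\sigma=K-\sigma b.$$

We call $\gamma$ an **equilibrium in the field $b$** if $\int_J(\rho+\mathsf t)\le C_0$ for all unit intervals $J$, and if every local move satisfies

$$\sum_\sigma\operatorname{Tr}K_\sigma(\tilde\gamma_\sigma-\gamma_\sigma)\ge\int(\tilde\rho-\rho)^2.\tag{5.1}$$

The first condition implies $\rho\le C$. Hence $K$ is self-adjoint on $H^2\cap H^1_0(\mathsf D)$.

**Theorem 5.1.** *Consider Hamiltonians $H_n$ with $\varepsilon_n\to0$ on intervals $D_n$. Assume that either $D_n$ exhausts $\mathsf D=\mathbb R$, or $D_n=(0,L_n)$ and $\mathsf D=(0,\infty)$. Let $|b_n|\le1$ with $b_n\to b$ locally uniformly. Let $\Psi_n$ be normalized vectors with definite particle number whose excess for $H_n-M(b_n)$ tends to zero. Let $f_{n\sigma}\to f_\sigma$ in $L^2$ be real functions supported in a fixed bounded interval.*

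*Then there is an equilibrium in the field $b$ such that*

$$\sum_\sigma\int f_\sigma\rho_\sigma\ge\limsup_{n\to\infty}\Big\langle\Psi_n,\sum_jf_{n\sigma_j}(x_j)\Psi_n\Big\rangle.\tag{5.2}$$

### 5.2 Proof of Theorem 5.1

Pass to a subsequence along which the right side of (5.2) is a limit.

**Step 1: localization of the field.** Enumerate the indicator functions $g_1,g_2,\dots$ of the dyadic intervals in $\mathsf D$. Choose a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$. For $y\in\mathbb R^m$ put

$$\Xi_y=\prod_{k=1}^m m^{1/2}\chi\big(m(\phi(g_k)-y_k)\big),\qquad\text{so that}\quad\int\Xi_y^2\,dy=1.$$

In the Schrödinger representation, the only part of $H_n$ that does not commute with $\Xi_y$ is the kinetic energy of the field. This is $\omega_n^2$ times the negative Laplacian in $\phi$. By the IMS formula, replacing $\Psi_n$ by the mixture of the vectors $\Xi_y\Psi_n$ raises the energy by

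$$\omega_n^2m^2\|\chi'\|^2\sum_{k\le m}\|g_k\|^2.$$

Let $m=m_n\to\infty$ so slowly that this tends to zero and that $g_1,\dots,g_m$ are supported in $D_n$.

The normalized vectors in the mixture have mean excess $\eta_n\to0$. The mean of the observable in (5.2) is unchanged. By Lemma 3.2 and Markov's inequality, vectors of excess greater than $\sqrt{\eta_n}$ contribute $o(1)$ to that mean. We can therefore select one vector whose excess is at most $\sqrt{\eta_n}$ and in which the observable has decreased by at most $o(1)$. We call this vector $\Psi_n$ from now on.

**Step 2: compactness.** By (3.1) and Lemma 3.2, the mean field is bounded in $L^2_{\rm loc}$. Along a subsequence it converges weakly to some $q$. For every $g\in L^2$ of bounded support,

$$\Big\|\Big(\phi(g)-\int gq\Big)\Psi_n\Big\|\to0.\tag{5.3}$$

For $g=g_k$ this follows from Step 1, and (3.1) extends it to all $g$.

Let $\gamma_{n\sigma}$ be the density matrix of the electrons of spin $\sigma$. Its local kinetic energy is bounded. By Rellich's theorem, a subsequence converges locally in trace norm to some $\gamma_\sigma$, and the bound $\int_J(\rho+\mathsf t)\le C_0$ passes to the limit. The densities are uniformly bounded and converge in $L^1_{\rm loc}$. This proves (5.2).

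**Step 3: the energy of a move.** Apply to $\Psi_n$ the operation of Section 3.2 that belongs to a given local move. We claim that the change of the one-electron terms converges to

$$\sum_\sigma\operatorname{Tr}(-\partial^2+q-\mu-\sigma b)(\tilde\gamma_\sigma-\gamma_\sigma).\tag{5.4}$$

By (3.3), the change is a finite sum of terms. Those without $\phi$ converge, since $\gamma_{n\sigma}u\to\gamma_\sigma u$ weakly in $H^1_{\rm loc}$ for $u$ of bounded support. Those that contain $\phi(\bar u\tilde u)$ times a fixed bounded electron operator converge by (5.3).

Writing $c_\sigma$ for the electron annihilation operator, the remaining terms are

$$\int\bar u(x)\,\big\langle c_\sigma(\tilde u)\Psi_n,\ \phi(x)\,c_\sigma(x)\Psi_n\big\rangle\,dx$$

and their complex conjugates. The vector-valued functions $x\mapsto c_\sigma(x)\Psi_n$ are bounded in $H^1_{\rm loc}$. Insert (3.2) with dyadic pieces of length $d$, and let the field operators act on $c_\sigma(\tilde u)\Psi_n$. They commute with the bounded operator $c_\sigma(\tilde u)$.

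After integration by parts, (3.1) bounds the contribution of $Y'$ by a constant times $\sqrt d$, uniformly in $n$. By (5.3), $\phi_d$ may be replaced in the limit by the averages of $q$ over the pieces. Letting $n\to\infty$ and then $d\to0$ proves the claim.

**Step 4: the pair interaction.** Let $I$ be a bounded interval containing the supports of the functions in the move. The state of the electrons outside $I$ is unchanged, and $N_I$ increases by at most a fixed number. So $\langle N_J^2\rangle$ stays bounded for all unit intervals $J$.

The energy of the pairs with a member in $I$ was nonnegative before the move. Afterwards, by the Cauchy–Schwarz inequality, it is at most a constant times $\|w_n\|_*$. Hence the pair energy increases by at most $o(1)$.

**Step 5: displacement of the field.** After the move, apply the Weyl operator that shifts $\phi$ to $\phi+g$, where $g\in L^2$ is real and has bounded support. The further change of energy converges to

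$$\int g\big(\tilde\rho+\tfrac12q\big)+\tfrac14\int g^2.\tag{5.5}$$

Since the excess tends to zero, the sum of (5.4) and (5.5) is nonnegative. For the trivial move and arbitrary $g$, this forces $q=-2\rho$. For a general move, the choice $g=-2(\tilde\rho-\rho)$ gives (5.1). ∎

## 6 Proof of Theorem 4.2

### 6.1 Strategy of the Proof

We show that every equilibrium in a weak field has a spectral gap at the Fermi level. Comparison with the optimal crystal limits the number of states near that level. Self-trapping then excludes them altogether. The second step is close in spirit to the theorem on unfilled shells in [2].

For a bounded interval $I$, put

$$\mathcal E_I(\gamma)=\int_I(\mathsf t-\mu\rho-\rho^2).$$

Inequality (5.1) says that no local move within $I$ lowers $\mathcal E_I(\gamma)-\int_Ib(\rho_+-\rho_-)$. We need the following facts about the static problem, which are proved in Appendix A.

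**Proposition 6.1.** *For every $r>0$ there are $\mathsf e_r\in\mathbb R$ and $\beta>0$ such that the following hold for $|I|\ge1$.*

1. *For real $q\in L^2(I)$, the Dirichlet operator $K_I=-\partial^2+q-\mu(r)$ satisfies*
$$\tfrac14\int_Iq^2-2\operatorname{Tr}(K_I)_-\ge\mathsf e_r|I|+\operatorname{Tr}(\beta-|K_I|)_+.$$
2. *There is a projection $Q$ of rank at most $C|I|$, with range in $H^1_0(I)$, such that $\mathcal E_I(Q,Q)\le\mathsf e_r|I|+C$.*
3. *The function $\mu(r)$ is strictly increasing, and $\mathsf e_r-\mathsf e_{r'}\le(\mu(r')-\mu(r))\,r'$.*

### 6.2 Properties of Equilibria

Let $\gamma$ be an equilibrium in the field $b$. Let $K_I$ be the operator $K$ on $I\subset\mathsf D$ with Dirichlet conditions.

**Lemma 6.2.** *If $|I|\ge4$ and $\|b\|_\infty|I|\le1$, then $\mathcal E_I(\gamma)\le\mathsf e_r|I|+C$. Moreover, $K_I$ has at most $n_0$ eigenvalues in $[-\beta/2,\beta/2]$, where $n_0$ depends only on $r$.*

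*Proof.* Let $I'$ be $I$ with a unit interval removed at each end. Choose $\zeta\in C_c^\infty(I)$ with $0\le\zeta\le1$, $|\zeta'|\le2$ and $\zeta=1$ on $I'$. Let $Q$ be the projection of Proposition 6.1(2) for $I'$. Let $\Pi_m$ project onto the first $m$ Dirichlet modes of $-\partial^2$ on $I$.

For both spins, take the local move

$$A=(1-Q)(1-\zeta\Pi_m\zeta),\qquad B=Q.$$

As $m\to\infty$, $A$ converges to $1-\zeta^2$ strongly on $H^1(I)$. Hence (5.1) also holds for $\tilde\gamma_\sigma=(1-\zeta^2)\gamma_\sigma(1-\zeta^2)+Q$. The two end intervals contribute $O(1)$ to the energy, and so does the field $b$. Therefore

$$\mathcal E_I(\gamma)\le\mathcal E_{I'}(Q,Q)+C\le\mathsf e_r|I|+C.$$

On the other hand, $-\rho^2=q\rho+\frac14q^2$ for $q=-2\rho$. Since $0\le\zeta\gamma_\sigma\zeta\le1$, Proposition 6.1(1) gives

$$\mathcal E_I(\gamma)\ge\sum_\sigma\operatorname{Tr}K_I\zeta\gamma_\sigma\zeta+\tfrac14\int_Iq^2-C\ge\mathsf e_r|I|+\operatorname{Tr}(\beta-|K_I|)_+-C.\tag{6.1}$$

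Thus $\operatorname{Tr}(\beta-|K_I|)_+\le C$. ∎

**Lemma 6.3.** *Every normalized $u\in H^2\cap H^1_0(\mathsf D)$ of bounded support satisfies $\int|u|^4\le16\|K_\sigma u\|$.*

*Proof.* Let $P=|u\rangle\langle u|$. On spin $\sigma$, apply the two moves $(1-P,0)$ and $(1-P,P)$, which empty and fill the mode $u$. For each of them, the left side of (5.1) is at most $4\|K_\sigma u\|$. The two resulting densities differ by $|u|^2$. Hence one of them satisfies $\int(\tilde\rho-\rho)^2\ge\frac14\int|u|^4$. ∎

**Proposition 6.4.** *There is $\delta_0>0$, depending only on $r$, such that $K$ has no spectrum in $[-\delta_0,\delta_0]$ when $\|b\|_\infty\le\delta_0$.*

*Proof.* Suppose that $\|b\|_\infty\le\delta$ and that $K$ has spectrum in $[-\delta,\delta]$, with $\delta$ small. Take a normalized $\psi$ with $\|K\psi\|\le2\delta$. Then $\|\psi\|_{H^1}\le C$.

Choose a partition of unity $\sum_k\chi_k^2=1$ with supports of length $1/\delta$, by rescaling a fixed smooth one. Then $\sum_k\|K\chi_k\psi\|^2\le C\delta^2$. So there is a normalized $u$, supported in an interval $I\subset\mathsf D$ of length $1/\delta$, with $\|Ku\|\le C\delta$.

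By Lemma 6.3, $\int|u|^4\le C\delta$. On every interval of length $2$ we therefore have $\int|u|^2\le C\sqrt\delta$. Since $u''=-(2\rho+\mu)u-Ku$, the same bound holds for $\int|u'|^2$.

Cut $I$ into $n_0+1$ intervals, each carrying the same mass of $|u|^2$. Multiply $u$ by smooth cutoffs that vanish near the cut points and vary only within distance $1$ of them. This produces functions $u_0,\dots,u_{n_0}$ in the domain of $K_I$, with disjoint supports, such that

$$\|u_i\|^2\ge\frac1{n_0+1}-C\sqrt\delta,\qquad\|K_Iu_i\|\le C\delta^{1/4}.$$

The functions $K_Iu_i$ also have disjoint supports. For small $\delta$ it follows that $\|K_If\|<\frac\beta2\|f\|$ for every nonzero $f$ in their $(n_0+1)$-dimensional span. This contradicts Lemma 6.2. ∎

**Proposition 6.5.** *If $b$ is Lipschitz and $\|b\|_\infty\le\delta_0/4$, then $|\rho_+-\rho_-|\le C_3\|b'\|_\infty$ everywhere. The constant $C_3$ depends only on $r$.*

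*Proof.* We first show that $\gamma_\sigma=1(K_\sigma<0)$. With $P=|u\rangle\langle u|$, use the moves with $A=1-tP$ and either $B=0$ or $B=1-A^2$. Letting $t\downarrow0$ in (5.1) gives

$$\operatorname{Re}\langle u,\gamma_\sigma K_\sigma u\rangle\le0\le\operatorname{Re}\langle u,(1-\gamma_\sigma)K_\sigma u\rangle.$$

These inequalities extend to the whole domain of $K_\sigma$.

Let $u$ lie in the positive spectral subspace of $K_\sigma$, and put $u_t=e^{-tK_\sigma}u$. The nonnegative function $\langle u_t,\gamma_\sigma u_t\rangle$ is nondecreasing and tends to zero. Hence $\gamma_\sigma u=0$. In the same way, $(1-\gamma_\sigma)u=0$ on the negative subspace. By Proposition 6.4 these two subspaces span the whole space, which proves the claim.

Fix $x$ and put $\hat b=b-b(x)$. The operator $K-\sigma\hat b$ has no spectrum in $(-\delta_0/2,\delta_0/2)$. It differs from $K_\sigma$ by a constant of modulus at most $\delta_0/4$. So $\gamma_\sigma$ is also its negative spectral projection.

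Write $\gamma_+$ and $\gamma_-$ as contour integrals over one circle that passes through $0$ and encloses the negative spectra. On this circle the Green functions of $K\mp\hat b$ are bounded by $Ce^{-c|x-y|}$, by the Combes–Thomas estimate for bounded potentials [7]. The resolvent identity gives

$$|\rho_+(x)-\rho_-(x)|\le C\int e^{-c|x-y|}|b(y)-b(x)|\,dy\le C_3\|b'\|_\infty.\qquad∎$$

### 6.3 Completion of the Proofs

**Proof of (A.1).** By Lemma 3.2, states of excess at most $1$ for $H-N_\Lambda$ satisfy $\langle N_\Lambda\rangle\le2C_0m$. Since $H\ge E_0$, it follows that $H-N_\Lambda\ge E_0-2C_0m$.

**Proof of (A.2).** Put $C_1=2C_0+C_3+1$ and $s_0=\min(\delta_0/4,\frac12)$, and fix $s\le s_0$. Suppose that (A.2) fails along a sequence with $\varepsilon_n\to0$, for fields $b_n$ supported in $m_n$ unit intervals.

Choose $\Psi_n$ with excess tending to zero and with

$$\langle H_n-M(b_n)\rangle<E_{0,n}-C_1s^2m_n/\ell.$$

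Then $\langle M(b_n)\rangle>C_1s^2m_n/\ell$. So there is an interval $J_n$ of length at most $1$ with $\langle M(b_n1_{J_n})\rangle>C_1s^2/\ell$.

After a translation, possibly a reflection, and passage to a subsequence, the intervals $D_n$ are as in Theorem 5.1 and $J_n$ converges to an interval $J$. By the Arzelà–Ascoli theorem, we may also assume $b_n\to b$ locally uniformly.

Apply Theorem 5.1 with $f_{n\sigma}=\sigma b_n1_{J_n}$. It yields an equilibrium with

$$\int_Jb\,(\rho_+-\rho_-)\ge C_1s^2/\ell.$$

By Proposition 6.5, the left side is at most $C_3s^2/\ell$. This contradiction proves Theorem 4.2. ∎

**Proof that $N/L\to r$.** Let $\gamma$ be an equilibrium with $b=0$, and let $\mu'=\mu(r')$. The proof of (6.1), with $\mu'$ in place of $\mu$, gives

$$\mathcal E_I(\gamma)-(\mu'-\mu)\int_I\rho\ge\mathsf e_{r'}|I|-C_{r'}.$$

Together with Lemma 6.2 and Proposition 6.1(3), this implies

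$$(\mu'-\mu)\Big(\int_I\rho-r'|I|\Big)\le C_{r'}.$$

Take $r'=r\pm\delta$. We find a length $R$ such that $|\int_I\rho-rR|\le2\delta R$ for all such equilibria and all $I$ of length $R$.

By Theorem 5.1 with $f_\sigma=\pm1_I$, ground states of $H$ satisfy $|\langle N_I\rangle-rR|\le3\delta R$ for all these intervals, once $\varepsilon$ is small. Cover $D$ by disjoint intervals of length $R$, and bound the remainder by Lemma 3.2. Since $L\to\infty$ and $\delta$ is arbitrary, the proof of Theorem 2.2 is complete. ∎

## 7 Concluding Remarks

- The threshold $\varepsilon_0$ comes from a compactness argument and is not explicit. We have not determined the best constant $\Delta$.
- For $v=w=0$, a spin gap is expected at every phonon frequency. We have not proved this. Theorem 4.1 reduces the question to the inequalities (A.1) and (A.2) at a single scale.
- As in [14], the gap is measured at fixed chemical potential. It gives a gap at fixed $N$ for the minimizing particle numbers. We do not know whether every even $N$ is a minimizer for some $\mu$.
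- The proof of (2.1) in Section 4 uses only spin rotation symmetry, the form of the electron kinetic energy, and the positivity in Theorem 2.1. It needs no information about neutral excitations.

## Appendix A. Proof of Proposition 6.1

The optimality of one-gap potentials is due to Belokolos [3]. We prove it with the remainder term needed in Section 6.

We use the following standard facts about $-\partial^2+q$ with $q$ smooth, real and periodic; see [24]. Let $\mathcal N$ be the integrated density of states, and let $\lambda\ge0$ be the Lyapunov exponent, which vanishes on the spectrum. The quasi-momentum $p$ is analytic in the upper half-plane and continuous up to the real axis, where $p=\pi\mathcal N+i\lambda$. Uniformly in the closed upper half-plane,

$$p(z)=z^{1/2}-\tfrac12\overline q\,z^{-1/2}-\tfrac18\overline{q^2}\,z^{-3/2}+O(|z|^{-5/2}).\tag{A1}$$

A bar denotes the mean over a period.

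**The Lamé potential.** Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $k$, and $\mathbf K',\mathbf E'$ those of the complementary modulus $k'$. Given $r>0$, define $k\in(0,1)$ and $a>0$ by

$$r=\frac{2\mathbf K'}{\pi\mathbf K},\qquad a=\frac{2\mathbf K'}\pi.$$

The potential $q_r=2a^2k^2\operatorname{sn}^2(ax,k)+\text{const}$ has period $2\mathbf K/a=2/r$. Its spectrum is $[E_1,E_2]\cup[E_3,\infty)$, where $E_3-E_1=a^2$ and $E_3-E_2=a^2k^2$. In the gap, $2\mathcal N=r$.

Put $R(z)=\prod_i(z-E_i)$ and $z_0=E_3-a^2\mathbf E'/\mathbf K'$. Fix the constant in $q_r$ by the condition $E_1+E_2+E_3=2z_0$.

Substitute $z=E_3-a^2\operatorname{dn}^2(t,k')$ on the first band and $z=E_3-a^2k^2\operatorname{sn}^2(t,k)$ on the gap. In both cases $|R|^{-1/2}|dz|=2\,dt/a$. Using Legendre's relation, we get

$$\int_{E_1}^{E_2}\frac{z-z_0}{|R|^{1/2}}\,dz=0,\qquad\int_{E_2}^{E_3}\frac{z-z_0}{|R|^{1/2}}\,dz=\frac{2a}{\mathbf K'}(\mathbf K\mathbf E'+\mathbf E\mathbf K'-\mathbf K\mathbf K')=2.\tag{A2}$$

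**An auxiliary function.** In the upper half-plane let

$$g(z)=\int_{E_3}^z\frac{t-z_0}{\sqrt{R(t)}}\,dt,$$

where $\sqrt R>0$ on $(E_3,\infty)$. On the gap, the first band and $(-\infty,E_1)$, the ratio $\sqrt R/|R|^{1/2}$ equals $i$, $-1$ and $-i$, respectively. By (A2), $z_0$ lies in $(E_1,E_2)$, and on the real axis $g$ has the following properties.

- $\operatorname{Re}g$ is nonnegative and vanishes off the two bands.
- $\operatorname{Im}g$ equals $2$ on $[E_1,E_2]$ and $0$ on $[E_3,\infty)$. It is strictly decreasing off the bands.

Hence $U(E)=\int_E^\infty\operatorname{Im}g$ is convex and nonincreasing. We define

$$\mu(r)=E_2+\tfrac12U(E_2)\in(E_2,E_3).$$

Then $U(E)\ge2(\mu-E)_+$, with equality exactly on the bands. By continuity there is $\beta>0$ such that

$$U(E)\ge2(\mu-E)_++(\beta-|E-\mu|)_+.\tag{A3}$$

The condition $\sum_iE_i=2z_0$ gives $g'(z)=z^{-1/2}+O(|z|^{-5/2})$. Therefore

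$$g(z)=2z^{1/2}+\mathsf e_rz^{-3/2}+O(|z|^{-5/2}),$$

which defines the real number $\mathsf e_r$. There is no constant term, because $g$ is real near $+\infty$ and imaginary near $-\infty$.

**A trace identity.** For any smooth periodic $q$, (A1) gives

$$pg=2z-\overline q+\big(\mathsf e_r-\tfrac14\overline{q^2}\big)z^{-1}+O(|z|^{-2}).$$

Integrate $pg$ around a large half-disc and take the imaginary part. Since $\int\mathcal N\operatorname{Im}g\,dE=\int U\,d\mathcal N$, we obtain

$$\tfrac14\overline{q^2}-\int U\,d\mathcal N=\mathsf e_r+\frac1\pi\int\lambda\operatorname{Re}g\,dE\ \ge\ \mathsf e_r.\tag{A4}$$

Put $\mathcal F_\mu(q)=\frac14\overline{q^2}-2\int(\mu-E)_+\,d\mathcal N$. Then $\mathcal F_\mu(q)\ge\mathsf e_r$, with equality for $q=q_r$. In any case of equality, the spectrum for $q$ must lie in the bands of $q_r$.

**Proof of (1).** By density, we may take $q\in C_c^\infty(I)$ and extend it periodically. The Dirichlet eigenvalues on $I$ are at least the corresponding Bloch eigenvalues. Since $U$ is nonincreasing, $\operatorname{Tr}U(K_I+\mu)\le|I|\int U\,d\mathcal N$. Now apply (A3) and (A4).

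**Proof of (2).** Let $Q$ be the negative spectral projection of $K_I$ for $q=q_r$. By Sturm oscillation theory, the Dirichlet counting function differs from $|I|\mathcal N$ by $O(1)$ below $\mu$. Since $-\rho^2\le q_r\rho+\frac14q_r^2$,

$$\mathcal E_I(Q,Q)\le\tfrac14\int_Iq_r^2-2\operatorname{Tr}(K_I)_-\le|I|\,\mathcal F_\mu(q_r)+C=\mathsf e_r|I|+C.$$

**Proof of (3).** Let $\mu'=\mu(r')$. The function $t\mapsto\mathcal F_t(q_{r'})$ is concave and has slope $-r'$ at $t=\mu'$. Hence

$$\mathsf e_r\le\mathcal F_\mu(q_{r'})\le\mathsf e_{r'}+(\mu'-\mu)r'.$$

Exchanging $r$ and $r'$ and adding gives $(\mu'-\mu)(r'-r)\ge0$. If $\mu'=\mu$, then $q_r$ and $q_{r'}$ both minimize $\mathcal F_\mu$. Their spectra then contain each other, so $r=r'$. ∎
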